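\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\Pk}{\mathbf{P}}
\newcommand{\Qk}{\mathbf{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Src}{\mathrm{Src}}
\newcommand{\dshto}{\dashrightarrow}
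\newcommand{\sm}{\setminus}
\newcommand{\ins}{\subseteq}
\newcommand{\Indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\idsep}{\perp^{\mathrm{id}}}

\title{A Short Proof of the Global Markov Property for Transitional Conditional Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bayesian network with input nodes, some variables $X_J$ are set from outside and have no distribution. Forr\'e's global markov property says that a separation in the graph then yields one Markov kernel that serves all input values:
\[ A \idsep B \mid C \;\implies\; \exists\,\Qk:\;
\Pk(X_A,X_B,X_C\Vert X_J)=\Qk(X_A|X_C)\otimes\Pk(X_B,X_C\Vert X_J). \]
We give a direct proof, for standard output spaces, arbitrary input spaces and possibly overlapping $A,B,C$.

We generate the network from independent noise, split the noise into two blocks, and reveal the conditioning variables one at a time. Each of them either leaves the conditional law of the first block unchanged or updates it by a formula in which the remaining inputs do not occur. No separoid rule, moral graph or disintegration theorem is used. The deepest result that we quote is L\'evy's upward theorem.
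\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The global Markov property lets one read conditional independences off a directed acyclic graph, see \cite{VP90,LDLL90}. In causal models some nodes stand for treatments or environments, which are chosen and not sampled. A network with such input nodes, like the one in Figure~\ref{fig:dialogue}, describes one distribution for each input value $t$.

The classical Markov property can be applied to each of these distributions, but it returns a separate conditional distribution for each $t$, determined up to its own null sets. Causal arguments compare different values of $t$ and need a version common to all of them. Forr\'e \cite{For21} built this requirement into his notion of \emph{transitional conditional independence}. His theory culminates in the corresponding global Markov property, Theorem~\ref{thm:gmp} below, which has since been used for the causal calculus of continuous variables \cite{Che26} and for bipartite causal models \cite{Moo26}.

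Forr\'e's proof develops a disintegration theorem and two calculi of asymmetric separoid rules, one for kernels and one for graphs, and then matches the calculi in an induction with four cases. Fritz and Klingler \cite{FK23} prove a version for Markov categories, in which the existence of conditional kernels is a hypothesis. Short proofs are available for discrete variables or under densities \cite{LDLL90,DEEF26}, but their final step fails for general kernels, see Example~\ref{eg:order}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={draw,circle,minimum size=8mm,inner sep=0pt}]
\node[fill=gray!25] (a) at (0,0) {$a$};
\node[fill=gray!25] (c1) at (2,0.9) {$c_1$};
\node[fill=gray!25] (c3) at (2,-0.9) {$c_3$};
\node (b) at (4.2,0.9) {$b$};
\node (c2) at (4.2,-0.9) {$c_2$};
\node[rectangle] (j) at (6.4,0.9) {$j$};
\foreach \x/\y in {a/c1,a/c3,c1/b,b/c2,c2/c3,j/b} \draw[->] (\x)--(\y);
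\end{tikzpicture}
\caption{A graph with input node $j$ in which $a\idsep b\mid c_1,c_2,c_3$. The first party owns the shaded nodes and announces $X_{c_1}$ and $X_{c_3}$. In between, the second party announces $X_{c_2}$.}
\label{fig:dialogue}
\end{figure}

\paragraph*{Contributions}
We prove Forr\'e's theorem by reading the network as a dialogue between two parties. The first party owns the noise at the nodes d-connected to $A$ and at their children. The second owns all other noise and the input. They can announce the variables $X_c$, $c\in C$, in topological order, each using only its own data and the earlier announcements. At the end the first party knows $X_A$ and the second knows $X_B$.

Now follow the second party's belief about the first party's noise. It starts as the uniform distribution. It stays the same when the second party speaks, and it changes by Bayes' rule when the first party speaks. So it is always a fixed function of the announcements, and its last value gives the kernel $\Qk(X_A|X_C)$.

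The ingredients have precedents. Splitting the noise and the conditioning set into two parts is the method of Heymann, De Lara and Chancelier \cite{HDC21,DCH21} for discrete variables. That independent private data stay independent given a transcript is the rectangle property of communication complexity, see \cite{KN97}. Using martingales to make conditional probabilities measurable in a parameter goes back to Doob, see \cite[V.58]{DM82}, and is also done in \cite{For21}. Our contribution is to combine these ideas sequentially, so that the whole theorem reduces to two short lemmas and an induction over $C$.

\paragraph*{Overview}
Section~\ref{sec:kernels} states the lemma on kernels, and Section~\ref{sec:networks} the lemma on graphs and the theorem. Section~\ref{sec:comparison} compares the argument with earlier ones, and Section~\ref{sec:discussion} discusses its scope. Appendices \ref{app:update}--\ref{app:gmp} contain the complete proof. Appendix~\ref{app:triples}, which that proof does not need, treats a weaker hypothesis mentioned in a footnote of \cite{For21}.

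\section{Conditioning with Markov Kernels}
\label{sec:kernels}

\paragraph*{Notations}
A measurable space is \emph{standard} if it is isomorphic to a Borel subset of $[0,1]$; its $\sigma$-algebra is then countably generated. We write $\Qk:\Zcal\dshto\Xcal$ for a Markov kernel and $\otimes$ for the product of kernels, defined by iterated integration. On a probability space, let $\Fcal$ be a sub-$\sigma$-algebra and let $Z$ be $\Fcal$-measurable. We write:
\[ \Law(X|\Fcal)=\Qk(\cdot|Z) \quad:\iff\quad
\Prob(X\in D|\Fcal)=\Qk(D|Z)\ \text{ a.s., for each measurable } D. \]
If this holds, then for each measurable $M\ins\Xcal\times\Zcal$:
\begin{equation}
\Prob\big((X,Z)\in M\,\big|\,\Fcal\big)=\Qk\big(\{x:(x,Z)\in M\}\,\big|\,Z\big)\quad\text{a.s.},
\label{eq:freeze}
\end{equation}
and the right hand side is a measurable function of $Z$. Both claims are clear for rectangles and extend by Dynkin's lemma.

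Besides the elementary properties of conditional expectations we use \emph{L\'evy's upward theorem} \cite[Thm.~14.2]{Wil91}: if $\Fcal_1\ins\Fcal_2\ins\cdots$ generate $\Fcal_\infty$, then $\Prob(\Lambda|\Fcal_n)\to\Prob(\Lambda|\Fcal_\infty)$ a.s.\ for every event $\Lambda$.

\subsection{Transitional Conditional Independence}

\begin{Def}[Transitional conditional independence, \cite{For21}]
\label{def:tci}
Let $X,Y,Z$ have the joint Markov kernel $\Kk(X,Y,Z|T):\Tcal\dshto\Xcal\times\Ycal\times\Zcal$, where $\Tcal\ne\emptyset$. We write $X\Indep_\Kk Y\mid Z$ if some Markov kernel $\Qk:\Zcal\dshto\Xcal$ satisfies:
\[ \Kk(X,Y,Z|T)=\Qk(X|Z)\otimes\Kk(Y,Z|T). \]
\end{Def}

Evaluating both sides on rectangles shows that this factorization is equivalent to:
\begin{equation}
\Law(X|Y,Z)=\Qk(\cdot|Z)\quad\text{under }\Kk(X,Y,Z|T=t),\text{ for every }t\in\Tcal.
\label{eq:tci}
\end{equation}
The null sets may depend on $t$, while $\Qk$ may not.

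\subsection{Updating a Markov Kernel}

\begin{Lem}[Update lemma]
\label{lem:update}
Let $\Zcal$ be any measurable space and $\Ycal$ a countably generated one. Let $\Qk:\Zcal\dshto[0,1]$ be a Markov kernel and $\varphi:[0,1]\times\Zcal\to\Ycal$ a measurable map. Then there is a Markov kernel $\Qk':\Zcal\times\Ycal\dshto[0,1]$ with the following property. On every probability space, for every sub-$\sigma$-algebra $\Fcal$, every $\Fcal$-measurable $Z$ and every $[0,1]$-valued $U$, with $Y:=\varphi(U,Z)$:
\[ \Law(U|\Fcal)=\Qk(\cdot|Z)\quad\implies\quad
\Law\big(U\,\big|\,\Fcal\vee\sigma(Y)\big)=\Qk'(\cdot|Z,Y). \]
\end{Lem}

The proof is given in Appendix~\ref{app:update}. What matters is that $\Qk'$ is chosen before the probability space and the variables. It will therefore serve all input values at once.

\section{Bayesian Networks with Input Nodes}
\label{sec:networks}

\subsection{Conditional Directed Acyclic Graphs and id-Separation}

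We use the definitions of \cite{For21}. A \emph{conditional directed acyclic graph (CDAG)} is a finite directed acyclic graph whose nodes are divided into \emph{input nodes} $J$, which have no parents, and \emph{output nodes} $V$. We write $\Pa$, $\Ch$ and $\Anc$ for parents, children and ancestors, with each node counted among its own ancestors. A \emph{walk} may traverse edges in either direction, may repeat nodes and edges, and may consist of a single node. An inner position of a walk is a \emph{collider} if both adjacent edges point to it. All other positions, including the two ends, are \emph{non-colliders}.

\begin{Def}[id-separation]
Let $A,B,C\ins J\cup V$, not necessarily disjoint. A walk is \emph{$C$-open} if its non-colliders lie outside $C$ and its colliders lie in $\Anc(C)$. We write $A\idsep B\mid C$ if no $C$-open walk leads from $A$ to $B\cup J$.
\end{Def}

\subsection{Splitting the Graph}

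Given $A$ and $C$, we put:
\[ R:=\{v:\text{ some $C$-open walk leads from $A$ to $v$}\},\qquad S:=R\cup\Ch(R). \]
The set $S$ consists of the nodes of the first party. The set $\Src(w)$ of \emph{sources} of a node $w$ consists of $w$ and of all $u$ with a directed walk $u\to\cdots\to w$ whose nodes before $w$ all lie outside $C$. Equivalently:
\begin{equation}
\Src(w)=\{w\}\cup\bigcup_{p\in\Pa(w)\sm C}\Src(p).
\label{eq:src}
\end{equation}

\begin{Lem}[Splitting lemma]
\label{lem:split}
If $A\idsep B\mid C$, then:
\begin{enumerate}
\item $A\sm C\ins S\ins V$ and $(B\sm C)\cap S=\emptyset$;
\item $\Src(w)\cap S=\emptyset$ for every $w\notin S$;
\item $\Src(w)\ins S$ for every $w\in S\cap(A\cup C)$.
\end{enumerate}
\end{Lem}

The proof is given in Appendix~\ref{app:split}. In the terminology of \cite{DCH21,HDC21}, this is a form of the implication from d-separation to topological separation.

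\subsection{Global Markov Property}

\begin{Def}[Bayesian network with input nodes]
\label{def:bn}
A \emph{Bayesian network with input nodes} is given by a CDAG, an arbitrary non-empty measurable space $\Xcal_j$ for each $j\in J$, and a standard space $\Xcal_v$ and a Markov kernel $\Pk_v:\Xcal_{\Pa(v)}\dshto\Xcal_v$ for each $v\in V$. Here $\Xcal_D:=\prod_{v\in D}\Xcal_v$, with coordinates $X_D$. The \emph{joint Markov kernel} $\Pk(X_V\Vert X_J):\Xcal_J\dshto\Xcal_V$ is the product of the $\Pk_v$. That is, for $t\in\Xcal_J$ one sets $X_J=t$ and draws each $X_v$ from $\Pk_v(\cdot|X_{\Pa(v)})$ in topological order.
\end{Def}

\begin{Thm}[Global Markov property, \cite{For21}]
\label{thm:gmp}
In every Bayesian network with input nodes, and for all $A,B,C\ins J\cup V$, not necessarily disjoint:
\[ A\idsep B\mid C\qquad\implies\qquad X_A\Indep_{\Pk(X_V\Vert X_J)}X_B\mid X_C. \]
\end{Thm}

The proof is given in Appendix~\ref{app:gmp}.

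\begin{Rem}[The theorem contains a disintegration theorem]
\label{rem:disint}
Let $\Kk(X,Y|T)$ be a Markov kernel with $\Xcal$ and $\Ycal$ standard. Take the graph $j\to a\to c$ with $X_j=T$, $X_a=(X,Y)$ and $X_c=Y$. Then $a\idsep\emptyset\mid j,c$, and the theorem returns a jointly measurable conditional kernel $\Kk(X|Y,T)$. So every proof has to construct such kernels or quote their existence. Ours constructs them in Lemma~\ref{lem:update}.
\end{Rem}

Forr\'e calls $(\Xcal,\Ycal,\Zcal)$ a \emph{disintegration triple} if every Markov kernel $\Kk(X,Y|Z)$ between these spaces factorizes as $\Kk(X|Y,Z)\otimes\Kk(Y|Z)$. He notes that one may assume this property in place of standardness. The splitting lemma gives that variant as well, see Appendix~\ref{app:triples}.

\begin{Prp}[Non-standard output spaces]
\label{prp:triples}
Theorem~\ref{thm:gmp} remains true for arbitrary output spaces if $(\Xcal_H,\Xcal_v,\Xcal_D)$ is a disintegration triple for all $H\ins V$, $v\in V$ and $D\ins J\cup V$.
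\end{Prp}

\section{Comparison to Other Proofs}
\label{sec:comparison}

\subsection{Proofs by Separoid Rules}

The proof in \cite{For21} follows the axiomatic inductions of \cite{VP90,LDLL90}. It deletes a childless node, which may lie in $A\sm C$, in $B\sm C$, in $C$ or in none of them. Each of the first three cases needs its own argument about walks and its own chain of separoid rules, because the triple $(A,B,C)$ changes along the induction. The rules are established beforehand for graphs and for kernels, together with an order calculus for variables and the disintegration theorem. In our proof the graph and the triple stay fixed, so no separation statement has to be converted into another.

\subsection{The Categorical Proof}

Fritz and Klingler \cite[Cor.~32, Thm.~34]{FK23} also allow inputs. They represent causal models in free Markov categories, define separation by marginalizing and cutting wires, show that it agrees with d-separation, and prove soundness in categories with conditionals. To obtain Theorem~\ref{thm:gmp} from this, one must add a disintegration theorem for kernels, such as \cite[Thm.~1.25]{Kal17}, and a passage from standard to arbitrary input spaces. Our proof works with walks as they are defined and asks nothing of the input spaces.

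\subsection{Proofs for Discrete Variables and for Densities}

With densities, one splits the product over an ancestral set into two factors that share only the argument $x_C$, and normalizes one of them \cite{LDLL90}. A recent diagrammatic proof for discrete variables is given in \cite{DEEF26}. The noise splitting of \cite{HDC21}, which is closest to our argument, also conditions on all of $X_C$ in a single step.

For general kernels, the analogue would be to freeze $x_{C\sm S}$, multiply the kernels $\Pk_v$ with $v\in S$, and disintegrate the product once. This does not work.

\begin{Eg}[One disintegration is not enough]
\label{eg:order}
Let $J=B=\emptyset$, $A=\{a\}$ and $C=\{c_1,c_2,c_3\}$, with edges $a\to c_1\to c_2$ and $\Pa(c_3)=\{a,c_1,c_2\}$. Then $S=\{a,c_1,c_3\}$. Let $X_a$ be a fair bit, let $X_{c_1}$ be uniform on $[0,1]$ independently of $X_a$, and let $X_{c_2}=X_{c_1}$. Consider the two networks with:
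\[ X_{c_3}=X_a\cdot\I\{X_{c_1}=X_{c_2}\}\qquad\text{and}\qquad X_{c_3}=0. \]
For each frozen value $x_{c_2}$, the event $X_{c_1}=x_{c_2}$ is null. So the product of the kernels in $S$ is the same in both networks. Yet, for almost every $x$, the measure $\Qk(X_a|X_C=(x,x,0))$ must be the point mass at $0$ in the first network and the fair distribution in the second.
\end{Eg}

Related problems with versions of conditional distributions are studied in \cite{GR01,Che26}. Our induction avoids them by conditioning on $X_{c_1}$ before $X_{c_2}$ enters.

\subsection{Summary}

Table~\ref{tab:comparison} compares the proofs that produce a kernel without assuming densities.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lp{4.7cm}p{4.7cm}l@{}}
\hline
proof & graphical tools & probabilistic tools & inputs\\
\hline
\cite{For21} & separoid rules, node deletion, three further walk arguments & separoid rules, order calculus, disintegration theorem & arbitrary\\
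\cite{FK23} & string diagrams, equivalence of two separation criteria & Markov categories, with conditionals assumed & standard\\
here & Lemma~\ref{lem:split} & quantile transform, Lemma~\ref{lem:update} & arbitrary\\
\hline
\end{tabular}
\caption{What the proofs rest on. The last entry for \cite{FK23} refers to its measure theoretic instance.}
\label{tab:comparison}
\end{table}

\section{Discussion}
\label{sec:discussion}

Two choices keep the proof short. The set $S$ is defined by open walks, so the separation hypothesis applies to it directly. And the only variable whose conditional law we track is a single number $U\in[0,1]$, so each update is an explicit distribution function, defined at every point.

The construction also shows that $\Qk(X_A|X_C)$ depends only on the individual kernels $\Pk_v$ with $v\in S$. The same $\Qk$ therefore works after any change of the other kernels, in line with Shachter's analysis of requisite information \cite{Sha98}.

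Our argument is specific to probability. The proofs in \cite{For21,FK23} also apply to abstract independence relations and to other Markov categories, respectively. The separoid rules of \cite{For21} have their own uses, and we neither need nor reprove them.

\appendix
\section*{Appendix}

\section{Proofs - Updating a Markov Kernel}
\label{app:update}

\begin{proof}[Proof of Lemma~\ref{lem:update}]
\emph{Construction.} Let $\Pi_n$ be the finite partition of $\Ycal$ generated by the first $n$ sets of a countable generator. For $y\in D\in\Pi_n$ and rational $q>0$ put, with $0/0:=1$:
\[ h_n(q|z,y):=\frac{\Qk(\{u:\ u\le q,\ \varphi(u,z)\in D\}\,|\,z)}{\Qk(\{u:\ \varphi(u,z)\in D\}\,|\,z)}\in[0,1]. \]
For $x\in[0,1]$ put:
\[ F(x|z,y):=\inf_{q\in\mathbb{Q},\,q>x}\ \limsup_{n\to\infty}\,h_n(q|z,y). \]
These functions are measurable in $(z,y)$. As an infimum over $q>x$, the function $F$ is non-decreasing and right-continuous in $x$. Moreover $F(1|z,y)=1$, since $h_n=1$ for $q>1$. So for \emph{every} $(z,y)$ it is the distribution function of a probability measure $\Qk'(\cdot|z,y)$ on $[0,1]$. By Dynkin's lemma $\Qk'$ is a Markov kernel.

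\emph{Verification.} Assume $\Law(U|\Fcal)=\Qk(\cdot|Z)$. Let $\Fcal_n$ be generated by $\Fcal$ and the events $\{Y\in D\}$, $D\in\Pi_n$. By \eqref{eq:freeze}, the numerator and the denominator above, taken at $z=Z$, are $\Prob(U\le q,Y\in D|\Fcal)$ and $\Prob(Y\in D|\Fcal)$. For $\Lambda\in\Fcal$ and $D\in\Pi_n$, conditioning on $\Fcal$ therefore cancels the denominator:
\[ \E\big[\I_\Lambda\,\I_D(Y)\,h_n(q|Z,Y)\big]
=\E\big[\I_\Lambda\,\Prob(U\le q,Y\in D|\Fcal)\big]
=\Prob(\Lambda,\,Y\in D,\,U\le q). \]
Every event in $\Fcal_n$ is a finite disjoint union of sets $\Lambda\cap\{Y\in D\}$, and $h_n(q|Z,Y)$ is $\Fcal_n$-measurable. Hence $h_n(q|Z,Y)=\Prob(U\le q|\Fcal_n)$ a.s. By L\'evy's upward theorem this converges a.s.\ to $\Prob(U\le q|\Fcal\vee\sigma(Y))$. Letting $q\downarrow x$ through the rationals gives:
\[ \Qk'([0,x]\,|\,Z,Y)=\Prob\big(U\le x\,\big|\,\Fcal\vee\sigma(Y)\big)\quad\text{a.s.} \]
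Dynkin's lemma extends this from the intervals $[0,x]$ to all Borel sets.
\end{proof}

\section{Proofs - Splitting the Graph}
\label{app:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The ends of an open walk lie outside $C$, so $R\cap C=\emptyset$. An open walk that ends in $r$ stays open when we append an edge $r\to v$ with $v\notin C$. Hence:
\[ S\sm C=R. \]

1.) Trivial walks give $A\sm C\ins R$, and the hypothesis says that $R\cap(B\cup J)=\emptyset$. The claims follow, because $S\sm C=R$ and no input node is a child.

2.) If $u\in S\sm C=R$, then all children of $u$ lie in $S$. So if a source of $w$ lies in $S$, then so do all later nodes on its directed walk to $w$, including $w$.

3.) Let $u\in\Src(w)\sm\{w\}$. Its directed walk, reversed, is a walk $w\leftarrow\cdots\leftarrow u$ in which all nodes after $w$ are non-colliders outside $C$. If $w\in A\sm C$, this is an open walk from $A$ to $u$. If $w\in S\cap C$, then $w$ has a parent $r\in R$. Extend an open walk from $A$ to $r$ by:
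\[ r\to w\leftarrow\cdots\leftarrow u. \]
Here $r\notin C$ is a non-collider and $w\in C$ is a collider, so the result is open. In both cases $u\in R\ins S$.
\end{proof}

\section{Proofs - Global Markov Property}
\label{app:gmp}

\begin{proof}[Proof of Theorem~\ref{thm:gmp}]
Assume $A\idsep B\mid C$, let $S$ be as in Lemma~\ref{lem:split}, and fix a topological order $<$.

\emph{Step 1: independent noise.} We use the usual quantile construction, cf.\ \cite[Ch.~3]{Kal02}. For $v\in V$ regard $\Xcal_v$ as a Borel subset of $[0,1]$, and for $u\in[0,1]$ put:
\[ f_v(x,u):=\min\{r\in[0,1]:\ \Pk_v([0,r]\,|\,x)\ge u\}. \]
Then $f_v(x,u)\le r$ if and only if $u\le\Pk_v([0,r]|x)$. So $f_v$ is jointly measurable, and $f_v(x,\cdot)$ maps the uniform distribution to $\Pk_v(\cdot|x)$. We replace values outside $\Xcal_v$ by a fixed point of $\Xcal_v$, which preserves both properties.

Let $U$ and $U_v$, $v\in V\sm S$, be independent and uniform on $[0,1]$, and put $W:=(U_v)_{v\in V\sm S}$. Deal out the binary digits of $U$ to obtain independent uniform variables $U_v$, $v\in S$. For an input value $t\in\Xcal_J$ define recursively:
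\[ X_j:=t_j\quad(j\in J),\qquad X_v:=f_v(X_{\Pa(v)},U_v)\quad(v\in V). \]
Each $U_v$ is independent of the variables before $v$, so $X_V$ has the law $\Pk(X_V\Vert X_J=t)$. The variables $X_w$ depend on $t$, while $U$ and $W$ do not.

\emph{Step 2: who can compute what.} Write $Z_{<w}:=(X_c)_{c\in C,\,c<w}$. By \eqref{eq:src} and induction along $<$, each $X_w$ is a fixed measurable function of $Z_{<w}$ and of those $U_v$ and $t_j$ whose index lies in $\Src(w)$. Lemma~\ref{lem:split} thus gives:
\begin{itemize}
\item[(a)] If $w\in S\cap(A\cup C)$, then $X_w=g_w(U,Z_{<w})$ for a measurable map $g_w$. This map does not depend on $t$, because $\Src(w)\ins S\ins V$.
\item[(b)] If $w\notin S$, then $X_w$ is $\sigma(W,Z_{<w})$-measurable, for every $t$.
\end{itemize}

\emph{Step 3: revealing $X_C$.} Let $c_1<\dots<c_m$ be the nodes of $C$ and $Z_k:=(X_{c_1},\dots,X_{c_k})$, with $Z_0$ constant. We construct Markov kernels $\Qk_0,\dots,\Qk_m$, not depending on $t$, such that:
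\begin{equation}
\Law(U\,|\,W,Z_k)=\Qk_k(\cdot|Z_k)\qquad\text{for every }t\in\Xcal_J.
\label{eq:invariant}
\end{equation}
Since $U$ is independent of $W$, we take the uniform distribution for $\Qk_0$. Now let $k\ge1$.
\begin{itemize}
\item If $c_k\notin S$, then $\sigma(W,Z_k)=\sigma(W,Z_{k-1})$ by (b). Put $\Qk_k(\cdot|z,y):=\Qk_{k-1}(\cdot|z)$.
\item If $c_k\in S$, then $X_{c_k}=g_{c_k}(U,Z_{k-1})$ by (a), and $\Xcal_{c_k}$ is countably generated since $c_k\in V$. Let $\Qk_k$ be the kernel that Lemma~\ref{lem:update} assigns to $\Qk_{k-1}$ and $g_{c_k}$. For each $t$, that lemma with $\Fcal=\sigma(W,Z_{k-1})$ gives \eqref{eq:invariant}.
\end{itemize}

\emph{Step 4: the kernel.} We have $Z_m=X_C$. Since $A\sm C\ins S$, point (a) gives $X_A=g(U,X_C)$ for a measurable map $g$ that does not depend on $t$; the coordinates in $A\cap C$ are copied from $X_C$. Define the Markov kernel:
\[ \Qk:\Xcal_C\dshto\Xcal_A,\qquad \Qk(D|z):=\Qk_m\big(\{u:\ g(u,z)\in D\}\,\big|\,z\big). \]
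By \eqref{eq:freeze} and \eqref{eq:invariant} we have $\Law(X_A|W,X_C)=\Qk(\cdot|X_C)$ for every $t$. Since $B\sm C$ is disjoint from $S$, point (b) gives $\sigma(X_B,X_C)\ins\sigma(W,X_C)$. The tower property yields:
\[ \Law(X_A|X_B,X_C)=\Qk(\cdot|X_C)\qquad\text{for every }t\in\Xcal_J. \]
By \eqref{eq:tci} this is the claim.
\end{proof}

\section{Proofs - Non-Standard Output Spaces}
\label{app:triples}

Without standard spaces the noise representation need not exist. We then track the first party's variables in place of its noise, which brings the argument closer in spirit to \cite{FK23}.

\begin{proof}[Proof of Proposition~\ref{prp:triples}]
Put $N:=J\cup\Anc(A\cup B\cup C)$ and $H:=(S\cap N)\sm C=R\cap N$. A node outside $S$ has no parent in $H$. A node $v\in S\cap N$ has all its parents in $H\cup C$. To see this, follow a directed walk from $v$ to its first node $w$ in $A\cup B\cup C$, so that $v\in\Src(w)$. Parts 2, 1 and 3 of Lemma~\ref{lem:split} give in turn $w\in S$, $w\in A\cup C$ and $\Pa(v)\sm C\ins\Src(w)\ins S$.

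Choose a topological order that starts with $J$ and continues with $N\sm J$. For each initial segment $I$ with $J\ins I\ins N$ we construct a Markov kernel $\Qk_I$ such that:
\[ \Law(X_{I\cap H}\,|\,X_{I\sm H})=\Qk_I(\cdot|X_{I\cap C})\qquad\text{under }\Pk(X_V\Vert X_J=t),\text{ for every }t. \]
For $I=J$ this is trivial, as $J\cap H=\emptyset$. Let $v\in N$ be the node after $I$ and $I':=I\cup\{v\}$. We have $\Law(X_v|X_I)=\Pk_v(\cdot|X_{\Pa(v)})$. By the tower property and \eqref{eq:freeze}, the conditional law of $(X_v,X_{I\cap H})$ given $X_{I\sm H}$ is thus $\Kk:=\Pk_v\otimes\Qk_I$. If $v\in S$, then $\Kk$ has only $X_{I\cap C}$ as its argument.
\begin{itemize}
\item If $v\in H$, put $\Qk_{I'}:=\Kk$.
\item If $v\in S\cap C$, the hypothesis provides a kernel $\Qk_{I'}$ with $\Kk=\Qk_{I'}\otimes\Kk(X_v|X_{I\cap C})$.
\item If $v\notin S$, then $\Pk_v$ has no argument in $H$, so $\Kk=\Qk_I\otimes\Pk_v$. Put $\Qk_{I'}:=\Qk_I$.
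\end{itemize}
In the last two cases the factorization and \eqref{eq:freeze} give, for all measurable $D$ and $D'$:
\[ \Prob\big(X_{I\cap H}\in D,\,X_v\in D'\,\big|\,X_{I\sm H}\big)
=\E\big[\Qk_{I'}(D|X_{I'\cap C})\,\I_{D'}(X_v)\,\big|\,X_{I\sm H}\big], \]
which by Dynkin's lemma is the claim for $I'$.

Finally, $A\ins H\cup C$ and $B\cup C\ins N\sm H$. So Step 4 of Appendix~\ref{app:gmp} applies, with $X_H$, $X_{N\sm H}$ and $\Qk_N$ in place of $U$, $W$ and $\Qk_m$.
\end{proof}

\end{document}
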